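\documentclass[aip,cp,amsmath,amssymb,reprint]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\QED}{\hfill$\square$\medskip}
\begin{document}

\title{Best algebraic formulae for elliptic integrals of the first kind,\\ with applications to physical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a short account of physical problems that lead to elliptic integrals of the first kind, the limit of accuracy of algebraic formulae for these integrals is determined. Among all solutions $w(y)$ of polynomial equations of degree at most $m$ in $w$ and $n$ in $y$, the least uniform error for the Legendre integral on $[-1,1]$ is
$\big[(1+o(1))\tfrac14\sqrt{\pi eK/(K'm)}\,\big]^{(m+1)(n+1)}$
as $m\to\infty$, uniformly in $n\ge1$. The same law, with an explicit constant, holds for every real cubic or quartic with simple roots. The proof combines: 1. uniformization by an elliptic function; 2. interpolation on its period lattice; 3. the Borsuk--Ulam theorem, which removes spurious branch points. An explicit formula, algebraic in both the argument and the modulus, attains the same leading order outside a small set.
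\end{abstract}

\maketitle

\section{Introduction}

Light deflection, the luminosity distance in cosmology and the motion of a pendulum all lead to elliptic integrals of the first kind. Their standard representative is the zero-order integral in the Legendre form,
\begin{equation}\label{leg}
F(y,q)=\int_0^y\frac{dt}{\sqrt{(1-t^2)(1-q^2t^2)}},\qquad 0<q<1 .
\end{equation}
Two questions arise when it is replaced by a closed formula. 1. How accurate can an algebraic formula of a given size be? 2. Is the limiting accuracy reached by one smooth formula on the whole interval?

Dimitrov \cite{Dim} combined recurrence relations with the uniformization of quartics and arrived at a closed expression for (\ref{leg}). He suggested that the method should extend to general quartics. For a fixed modulus his expression is built from $y$ by rational operations and square roots, so it cannot be an identity: the inverse of $F$ is periodic, and therefore, as is classical, $F$ is not algebraic. Any formula of this type has an error, and the problem is to find the least possible one.

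The established methods for (\ref{leg}) include the Landen transformation \cite{BB}, Carlson's duplication \cite{Carlson} and expansions near the logarithmic singularity \cite{CG,KS}. They give error bounds for particular schemes. Exact optimal rates are known for \emph{rational} approximation of functions with branch points, through the theory of Gonchar, Rakhmanov and Stahl \cite{Rakh,BSY}. \emph{Algebraic} approximants were studied by Shafer \cite{Shafer}. Borwein \cite{Borwein} and Wielonsky \cite{Wiel} found precise asymptotics for the corresponding Hermite--Pad\'e forms of the exponential function, with one of the two degrees fixed.

For two growing degrees, the closest earlier work is that of Coman and Poletsky. They proved that a normalized polynomial of total degree $n$ can be as small as $\exp(-\frac12n^2\log n+O(n^2))$ on the graph of $e^z$ over the unit disc, and no smaller \cite{CP1}. For entire functions of finite positive order they obtained the order $n^2\log n$ along a subsequence, without matching constants \cite{CP2}. For polynomials in $z$ and $\wp(z)$ there are zero estimates of order $n^2$ \cite{Masser,Armitage}. These results concern the size or the zeros of a polynomial on a graph, and do not produce an approximating branch. We know of no earlier determination of the optimal rate of algebraic approximation for an elliptic integral.

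The aims of this paper are the following. 1. To find that rate, including its constant, for all real cubics and quartics with simple roots, and so to answer both questions (Theorem~\ref{T1}). 2. To give an explicit formula, algebraic in $y$ and $q$, with a proved error of the optimal leading order (Theorem~\ref{T2}).

Three ideas are borrowed. The use of the preimages of one value to control a polynomial on a graph appears in \cite{CP2}. Lattice interpolation with a Gaussian weight is familiar from the Bargmann--Fock space \cite{SW}. The Borsuk--Ulam theorem is a standard tool in the theory of widths \cite{Pinkus}.

\section{Elliptic integrals of the first kind in physical problems}

The following examples, discussed in \cite{Dim}, have the form $\int dx/\sqrt{G(x)}$.

\subsection{Light deflection in the Schwarzschild geometry}

Here $G(x)=1-x^2-h(1-x^3)$ on $[0,1]$, where $h$ is the Schwarzschild radius divided by the radius of closest approach. For $0<h<2/3$ the roots of $G$ are simple and $G>0$ on $[0,1)$. The results below thus apply to every ray that turns outside the photon sphere, with no weak-field assumption.

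\subsection{The luminosity distance in cosmology}

The distance at redshift $z$ is expressed through the integral from $1/(1+z)$ to $1$, with
\begin{equation}\label{cosm}
G(x)=\Omega_\Lambda x^4+\Omega_Kx^2+\Omega_Mx+\Omega_R .
\end{equation}
The interval $[0,1]$ covers all redshifts.

\section{Definition of algebraic formulae and the main theorem}

Let $G$ be a real polynomial of degree three or four with simple complex roots. Let $I=[y_-,y_+]$ be a compact interval with $G>0$ in its interior. With $\sigma$ denoting area, put
\begin{equation}
L=\int_I\frac{dt}{\sqrt{G(t)}},\qquad
J(y)=\int_{y_-}^y\frac{dt}{\sqrt{G(t)}}-\frac L2,\qquad
A=\iint_{\mathbb C}\frac{d\sigma}{|G|}.
\end{equation}
Let $V_{m,n}$ be the space of complex polynomials $P(w,y)$ of degree at most $m$ in $w$ and at most $n$ in $y$. An \emph{algebraic formula of bidegree $(m,n)$} is a continuous function $R:I\to\mathbb C$ such that $P(R(y),y)=0$ on $I$ for some nonzero $P\in V_{m,n}$. Every continuous expression in rational operations and radicals is such a formula for some $(m,n)$. Define
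\begin{equation}
E_{m,n}=\inf_R\ \max_{y\in I}|J(y)-R(y)| .
\end{equation}
Adding a constant to $J$ or changing its sign does not change $E_{m,n}$.

\begin{theorem}\label{T1}
There are constants $m_0$ and $C$, depending only on $G$ and $I$, such that for all $m\ge m_0$ and $n\ge1$
\begin{equation}\label{main}
\left|\frac{\log E_{m,n}}{(m+1)(n+1)}-\log\left(\frac L4\sqrt{\frac{\pi e}{Am}}\right)\right|\le C\,\frac{\log^3m}{m^{1/4}} .
\end{equation}
The upper bound is achieved by a real-valued formula that is analytic in the interior of $I$. The lower bound holds even if the root $R(y)$ is selected discontinuously.
\end{theorem}

For (\ref{leg}) on $[-1,1]$ one has $J=F$, $L=2K$ and $A=4KK'$, where $K=F(1,q)$ and $K'=F(1,\sqrt{1-q^2})$. In particular,
\begin{equation}
\log E_{n,n}=-\tfrac12n^2\log n+n^2\log\left(\tfrac14\sqrt{\pi eK/K'}\right)+o(n^2).
\end{equation}
Hence the least $n$ that gives $D$ correct decimals on all of $[-1,1]$, branch points included, is asymptotic to $2\sqrt{D\log10/\log D}$.

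\section{Uniformization of the quartic and a Gaussian weight}

\subsection{Reminder of the basic facts}

Let $y_0$ be a root of $G$. By \cite[\S20.6]{WW}, the inverse of $J$ is
\[
\phi(u)=y_0+\frac{G'(y_0)}{4\wp(u-u_0)-G''(y_0)/6}
\]
for a suitable Weierstrass function $\wp$ and a suitable $u_0$. It is an elliptic function of order two, real on the real axis, and $\phi'^2=G(\phi)$. Its finite critical values are the roots of $G$. The substitution $y=\phi(u)$ shows that a period parallelogram has area $2A$. Put $\gamma=\pi/(2A)$.

\begin{lemma}\label{L1}
There is an entire function $\theta$ such that $\theta\phi$ is entire and $|\theta|\sqrt{1+|\phi|^2}\,e^{-\gamma|u|^2}$ lies between two positive constants.
\end{lemma}

\Proof Let $\theta_0$ be entire with zeros exactly at the poles of $\phi$, counted with multiplicity. The function $v=\frac12\log(|\theta_0|^2+|\theta_0\phi|^2)$ is smooth, and $\Delta v=2|\phi'|^2/(1+|\phi|^2)^2$ is doubly periodic. The integral of $\Delta v$ over a parallelogram is $4\pi$, so its mean is $4\gamma$. Thus $\Delta v-4\gamma=\Delta v_0$ for a smooth doubly periodic $v_0$. The harmonic function $v-\gamma|u|^2-v_0$ is the real part of an entire function $H$. Take $\theta=\theta_0e^{-H}$. \QED

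Put $c=L/4$ and $S=J(I)=[-2c,2c]$. Write $u=c(\zeta+1/\zeta)$ with $|\zeta|\ge1$, and let $\ell(u)=\log|\zeta|$. This function vanishes on $S$, is harmonic off $S$, and satisfies
\begin{equation}\label{green}
|u|-c\le ce^{\ell(u)}\le|u|+c .
\end{equation}
Fix $\tau_0>0$ so small that $\phi$ has no poles in the closed ellipses $D_j=\{\ell\le j\tau_0\}$, $j=1,2,3$. Fix $C_1$ with $D_3\subset\{|u|\le C_1\}$.

\subsection{Parameters and norms}

From now on $m$ is sufficiently large and $n\ge1$ is arbitrary. The threshold for $m$ and all implied constants depend only on $G$ and $I$. Set
\begin{gather*}
M=m+1,\qquad N=M(n+1),\qquad \rho=\sqrt{MA/\pi},\qquad \beta=c\sqrt e/\rho,\\
\varepsilon=\frac{\log\rho}{\rho},\qquad \eta=\frac{\log\rho}{\sqrt\rho},\qquad \kappa=8\eta\log^2\rho .
\end{gather*}
Then
\begin{equation}\label{par}
2\gamma\rho^2=M,\qquad n+\rho\log\rho+N/\rho=O(N\varepsilon),\qquad \eta^2=\varepsilon\log\rho .
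\end{equation}
In this notation (\ref{main}) reads $E_{m,n}=\beta^Ne^{O(\kappa N)}$.

Fix $Y\ge1$ larger than the moduli of the roots of $G$. For a polynomial $p(w)$ and for $P\in V_{m,n}$ define
\[
\|p\|=\max_{w\in\mathbb C}|p(w)|e^{-\gamma|w|^2},\qquad \|P\|=\max_{|y|=Y}\|P(\cdot,y)\| .
\]
Let $\|P\|=1$. The maximum principle in $y$ gives
\begin{equation}\label{size}
|P(w,y)|\le e^{\gamma|w|^2}(1+|y|^2)^{n/2}.
\end{equation}
Associate with $P$ the functions
\[
f(u)=P(u,\phi(u)),\qquad g(u)=\partial_wP(u,\phi(u)).
\]
The products $\tilde f=\theta^nf$ and $\tilde g=\theta^ng$ are entire, and $|\theta^n|=e^{O(n)}$ on $D_3$. For an entire function $H$ write
\[
\mathcal L_H(u)=\log|H(u)|-\frac{N|u|^2}{2\rho^2}.
\]
Since $(n+1)\gamma=N/(2\rho^2)$, Lemma~\ref{L1}, the bound (\ref{size}) and Cauchy's estimate on circles of radius $1/\rho$ give
\begin{equation}\label{growth}
\mathcal L_{\tilde f}(u)\le O(N\varepsilon),\qquad \mathcal L_{\tilde g}(u)\le O(N\varepsilon)\qquad(|u|\le3\rho).
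\end{equation}
Choose $y_*$ with $|y_*|=Y$ such that $p=P(\cdot,y_*)$ has $\|p\|=1$. If $\phi(\omega)=y_*$, then Lemma~\ref{L1} gives
\begin{equation}\label{node}
\log|p(\omega)|-\gamma|\omega|^2=\mathcal L_{\tilde f}(\omega)+O(n),\qquad
\log|p'(\omega)|-\gamma|\omega|^2=\mathcal L_{\tilde g}(\omega)+O(n).
\end{equation}

\section{Propagation of smallness and interpolation on the period lattice}

The idea is that a function which is too small on $S$ is small at so many preimages of $y_*$ that $p$ cannot have norm one. Both steps involve the function
\begin{equation}
\Psi(s)=\int_s^1\frac{1-t^2}{t}\,dt=\frac{s^2-1}{2}-\log s\ \ge\ (1-s)^2\qquad(0<s\le1).
\end{equation}

\subsection{From the interval to a large disc}

\begin{lemma}\label{L2}
Let $H$ be entire with $\mathcal L_H\le O(N\varepsilon)$ on $|u|\le3\rho$, and let $\rho^{-1/2}\le\lambda\le2$. Suppose that
\[
\log\max_S|H|\le-N\lambda^2\left(\log\frac{\lambda\rho}{c}-\frac12\right)+O(N\varepsilon).
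\]
Then $\mathcal L_H(u)\le-N(\lambda-s)^2+O(N\varepsilon)$ whenever $s=(|u|+c)/\rho\le\lambda$.
\end{lemma}

\Proof Put $\ell_0=\log(\lambda\rho/c)$. On the curve $\ell=\ell_0$ we have $|u|\le\lambda\rho+c$ by (\ref{green}), so $\log|H|\le N\lambda^2/2+O(N\varepsilon)$ there. Consequently
\[
\log|H|\le N\lambda^2\left(\tfrac12+\ell-\ell_0\right)+O(N\varepsilon)
\]
on this curve and on $S$. By the maximum principle the same holds between them. Now $\ell(u)-\ell_0\le\log(s/\lambda)$ and $|u|^2/\rho^2=s^2+O(1/\rho)$. Therefore $\mathcal L_H(u)\le-N\lambda^2\Psi(s/\lambda)+O(N\varepsilon)$. \QED

\subsection{Interpolation with simple and double nodes}

Let $|y|=Y$ and $X=\phi^{-1}(y)$. The set $X$ consists of two cosets of the period lattice. The circle $|y|=Y$ contains no critical value, so distinct points of $X$ are at least $4s_0$ apart, with $s_0>0$ independent of $y$. Let $C_0$ be the diameter of a period parallelogram, and put $s_\omega=(|\omega|+C_1)/\rho$.

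\begin{lemma}\label{L3}
Let $\deg p\le m$, and let $\omega$ run over $X$. Then
\begin{align}
\|p\|&\le e^{O(\rho\log\rho)}\max_{|\omega|\le\rho+C_0}|p(\omega)|e^{-\gamma|\omega|^2},\label{ia}\\
\|p\|&\le e^{O(\rho\log\rho)}\max(\mu_1,\mu_2),\label{ib}
\end{align}
where
\[
\mu_1=\max_{|\omega|\le\rho\sqrt{1-\eta}+C_0}|p(\omega)|e^{-\gamma|\omega|^2+M\Psi(s_\omega)},\qquad
\mu_2=e^{M\eta\log\rho}\max_{|\omega|\le\rho\sqrt\eta+C_0}|p'(\omega)|e^{-\gamma|\omega|^2}.
\]
\end{lemma}

\Proof For $0\le r\le\rho$ put
\[
Q_r(u)=\prod_{|\omega|\le r+C_0}(u-\omega),\qquad U_r(u)=\frac1A\iint_{|\zeta|\le r}\log|u-\zeta|\,d\sigma(\zeta).
\]
Attach to each root of $Q_r$ the period parallelogram with that vertex. For each of the two cosets, these cells cover the disc of radius $r$ and lie in the disc of radius $r+2C_0$. Hence $\deg Q_r\ge\pi r^2/A=Mr^2/\rho^2$.

Suppose that $|u|\le2\rho$ and $\operatorname{dist}(u,X)\ge s_0$. Then $\log|u-\omega|$ differs from the mean of $\log|u-\zeta|$ over the cell of $\omega$ by $O(1/(1+|u-\omega|))$. These errors add up to $O(\rho)$. The annulus between the two discs has area $O(\rho)$ and contributes $O(\rho\log\rho)$. Thus
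\begin{equation}\label{sum}
\log|Q_r(u)|=U_r(u)+O(\rho\log\rho).
\end{equation}

For (\ref{ia}) take $\delta=0$ and $Q=Q_\rho$. For (\ref{ib}) take $\delta=\eta$ and $Q=Q_{\rho\sqrt{1-\eta}}\,Q_{\rho\sqrt\eta}$. In both cases $\deg Q\ge M>\deg p$. The function
\[
W(u)=U_{\rho\sqrt{1-\delta}}(u)+U_{\rho\sqrt\delta}(u)-\gamma|u|^2
\]
is radial. Since $t\,U_r'(t)=2\gamma\min(t,r)^2$, we obtain
\[
W(\rho)-W(u)=M\Psi_\delta(|u|/\rho),\qquad \Psi_\delta(s)=\int_s^1\min(t^2,\delta,1-t^2)\,\frac{dt}{t}\ \ge0 .
\]
The function $\Psi_\delta$ is $2$-Lipschitz on $[0,2]$. So a bounded displacement inside $|u|\le2\rho$ changes both $W$ and $\gamma|u|^2$ by $O(\rho)$.

The norm $\|p\|$ is attained in $|w|\le\rho$, because $r^Me^{-\gamma r^2}$ decreases for $r\ge\rho$. By the maximum principle in the discs of radius $2s_0$ about the nodes, there is a point $w$ with
\[
|w|\le\rho+4s_0,\qquad \operatorname{dist}(w,X)\ge2s_0,\qquad |p(w)|e^{-\gamma|w|^2}\ge e^{-O(\rho)}\|p\| .
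\]
At this point use the partial fraction expansion
\[
\frac{p(w)}{Q(w)}=\sum_{Q(\omega)=0}\frac1{2\pi i}\oint_{|\zeta-\omega|=s_0}\frac{p_\omega(\zeta)\,d\zeta}{Q(\zeta)(w-\zeta)} .
\]
Here $p_\omega=p(\omega)$ at a simple root of $Q$, and $p_\omega=p(\omega)+p'(\omega)(\zeta-\omega)$ at a double root. There are $O(\rho^2)$ terms. By (\ref{sum}) and the inequality $W(w)\le W(\rho)$,
\[
\|p\|\le e^{O(\rho\log\rho)}\max_\omega\ p^*(\omega)\,e^{-\gamma|\omega|^2+M\Psi_\delta(|\omega|/\rho)},
\]
where $p^*=|p|$ at simple roots and $p^*=|p|+|p'|$ at double roots.

Since $\Psi_0=0$ on $[0,1]$, this proves (\ref{ia}). For (\ref{ib}), use $\Psi_\eta(s_\omega)\le\Psi(s_\omega)$ in the terms with $p$. In the terms with $p'$, use $\Psi_\eta\le\frac\eta2(1+\log\frac1\eta)\le\eta\log\rho$ on $[0,1]$. \QED

\section{The lower bound for the error}

\begin{proposition}\label{P1}
If $P\in V_{m,n}$ and $\|P\|=1$, then $\max_S|f|\ge\beta^Ne^{-O(N\eta\log\rho)}$.
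\end{proposition}

\Proof Let $\lambda=1+\eta$. We have $\lambda^2(\log(\lambda\rho/c)-\frac12)=-\log\beta+O(\eta\log\rho)$. It is therefore enough to exclude
\[
\log\max_S|f|\le-N\lambda^2\left(\log(\lambda\rho/c)-\tfrac12\right).
\]
If this inequality held, Lemma~\ref{L2} would apply to $\tilde f$. Every $\omega\in\phi^{-1}(y_*)$ with $|\omega|\le\rho+C_0$ satisfies $(|\omega|+c)/\rho\le1+\eta/2$. By (\ref{node}) and (\ref{ia}),
\[
1=\|p\|\le\exp\left(-N\eta^2/4+O(N\varepsilon)\right).
\]
This is impossible for large $m$, by (\ref{par}). \QED

\noindent\emph{Proof of the lower bound in Theorem~\ref{T1}.} Let $P(R(y),y)=0$ on $I$, with $\|P\|=1$, and put $e_0=\sup_I|R-J|$. We may assume that $e_0\le1$. By (\ref{size}) and Cauchy's estimate, for $u=J(y)$,
\[
|f(u)|=|P(u,y)-P(R(y),y)|\le e_0\,e^{O(n)}.
\]
Proposition~\ref{P1} gives $e_0\ge\beta^Ne^{-O(\kappa N)}$. No continuity of $R$ was used. \QED

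\section{Construction of an asymptotically optimal formula}

Linear algebra easily provides a polynomial $P$ for which $f$ is small. The nearby root of $P(\cdot,\phi(u))$ is then roughly $u-f(u)/g(u)$. Two obstacles remain: $g$ might be small everywhere, and the branch might break at the zeros of $g$.

\subsection{The transversal derivative is not small}

\begin{proposition}\label{P2}
Let $\|P\|=1$. Let $Z$ be a monic polynomial of degree $N-1$ with all roots in $D_2$, and suppose that $f/Z$ is holomorphic on $D_2$. Then
\begin{equation}\label{p2}
\max_S|f/Z|\le(\sqrt e/\rho)^Ne^{O(N\varepsilon)},\qquad \max_S|g|>e^{-\kappa N}.
\end{equation}
\end{proposition}

\Proof On $|u|=\rho$ we have $|Z|\ge(\rho-C_1)^{N-1}$. By (\ref{growth}) and the maximum principle,
\[
|\tilde f/Z|\le(\sqrt e/\rho)^Ne^{O(N\varepsilon)}\qquad(|u|\le\rho).
\]
This gives the first inequality. Since $|Z(\omega)|\le(\rho s_\omega)^{N-1}$, it also gives
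\[
\mathcal L_{\tilde f}(\omega)\le-N\Psi(s_\omega)+O(N\varepsilon)\qquad(s_\omega\le1).
\]
We apply (\ref{ib}) to $p=P(\cdot,y_*)$. The nodes in $\mu_1$ satisfy $s_\omega\le1-\eta/3$, and $N-M\ge N/2$. By (\ref{node}),
\[
\mu_1\le\exp\left(-N\eta^2/18+O(N\varepsilon)\right).
\]

Suppose that $\max_S|g|\le e^{-\kappa N}$. Put $\lambda^2=8\eta\log\rho$, so that $\kappa=\lambda^2\log\rho$. Since $\lambda\to0$ as $m\to\infty$, Lemma~\ref{L2} applies to $\tilde g$. The nodes in $\mu_2$ satisfy $(|\omega|+c)/\rho\le\lambda/2$. Hence
\[
\mu_2\le\exp\left(M\eta\log\rho-2N\eta\log\rho+O(N\varepsilon)\right).
\]
Now (\ref{ib}) and (\ref{par}) give $\|p\|<1$, a contradiction. \QED

\begin{lemma}\label{L4}
There is an integer $d=O(\kappa N)$, independent of $P$, with the following property. If $\|P\|=1$ and $\max_S|g|\ge\frac12e^{-\kappa N}$, then $g$ has at most $d$ zeros in $D_2$. Moreover, if $B_0$ is the monic polynomial whose roots are the zeros of $g$ in $D_1$, then
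\[
\min_S|g/B_0|\ge e^{-O(\kappa N)} .
\]
Zeros are counted with multiplicity.
\end{lemma}

\Proof By (\ref{size}), $|g|\le e^{O(n)}$ on $D_3$. Let $u_1$ be a maximum point of $|g|$ on $S$. Map the interior of $D_3$ conformally onto the unit disc, sending $u_1$ to $0$. The image of $D_2$ lies in a smaller concentric disc whose radius does not depend on $u_1$. Jensen's inequality bounds the number of zeros by $O(n+\kappa N)=O(\kappa N)$.

It follows that $|g/B_0|\le e^{C_2\kappa N}$ on $\partial D_2$, and hence on $D_2$, for a constant $C_2$. Also $|g(u_1)/B_0(u_1)|\ge e^{-O(\kappa N)}$. Apply Harnack's inequality to $C_2\kappa N-\log|g/B_0|$, which is nonnegative and harmonic in the interior of $D_1$. \QED

\subsection{From a small polynomial to a root}

For $\|P\|=1$ define the polynomial $T(u,s)$ in $s$ by
\[
P(u+s,\phi(u))=f(u)+s\,g(u)+s^2T(u,s).
\]
Its coefficients are holomorphic near $S$. By (\ref{size}), $|T|\le e^{O(n)}\le e^N$ for $u\in S$ and $|s|\le1$.

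\begin{lemma}\label{L5}
Let $u\in S$, $f(u)=b^2a_0$ and $g(u)=ba_1$, where $|b|\le e^N$, $|a_1|\ge e^{-N}$ and $|a_0|\le e^{-5N}$. Then
\[
\Phi(t)=a_0+a_1t+t^2T(u,bt)
\]
has exactly one zero in $|t|\le e^{-3N}$. This zero is simple and lies in the open disc. It satisfies $|t|\le2|a_0/a_1|$ and $P(u+bt,\phi(u))=0$.
\end{lemma}

\Proof On $|t|=e^{-3N}$ we have $|a_0+t^2T|\le2e^{-5N}<|a_1t|$, so Rouch\'e's theorem applies. At the zero, $|a_1t|\le|a_0|+e^{-2N}|t|\le|a_0|+\frac12|a_1t|$. Finally, $P(u+bt,\phi(u))=b^2\Phi(t)$. \QED

\subsection{Removal of the spurious branch points}

We shall force $f$ to vanish doubly at the zeros of $g$ near $S$. This condition is nonlinear in $P$, but it can be expressed by an odd continuous map.

\medskip
\noindent\emph{Proof of the upper bound in Theorem~\ref{T1}.} Take $d$ from Lemma~\ref{L4}. For large $m$ we have $2d<N-1$. Let $Z_0$ be the monic Chebyshev polynomial of $S$ of degree $N-1-2d$, so that $\max_S|Z_0|=2c^{N-1-2d}$. Let $\Sigma$ be the set of real $P\in V_{m,n}$ with $\|P\|=1$. Radial projection identifies $\Sigma$ with the $(N-1)$-dimensional sphere and preserves antipodes.

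Choose a continuous function $\chi:\mathbb C\to[0,1]$ that is symmetric about the real axis, equals $1$ on $D_1$, and has support in the interior of $D_2$. Let $\tau(P)\in[0,1]$ be a continuous function of $\max_S|g|$ that equals $0$ when $\max_S|g|\le\frac12e^{-\kappa N}$ and equals $1$ when $\max_S|g|\ge e^{-\kappa N}$.

If $\tau(P)=0$, put $B_P(u)=u^d$. Otherwise let $\zeta_1,\dots,\zeta_\nu$ be the zeros of $g$ in $D_2$. Then $\nu\le d$ by Lemma~\ref{L4}, and we put
\begin{equation}
B_P(u)=u^{d-\nu}\prod_{j=1}^{\nu}\big(u-\tau(P)\chi(\zeta_j)\zeta_j\big).
\end{equation}
This polynomial is real and monic of degree $d$, and $B_{-P}=B_P$. Its roots lie in $D_2$, which is convex and contains $0$.

The polynomial $B_P$ depends continuously on $P$. At points where $\tau(P)=0$, this holds because all its roots are $O(\tau)$. At other points it follows from Hurwitz's theorem, since a zero outside the support of $\chi$ contributes the factor $u$ whether or not it is counted.

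Put $Z=Z_0B_P^2$, which has degree $N-1$. The Hermite interpolant of $f$ at the roots of $Z$ is
\[
\Lambda_P(u)=\frac1{2\pi i}\oint_{\partial D_3}\frac{Z(\zeta)-Z(u)}{\zeta-u}\,\frac{f(\zeta)}{Z(\zeta)}\,d\zeta .
\]
It is a real polynomial of degree at most $N-2$. Thus $P\mapsto\Lambda_P$ is an odd continuous map from $\Sigma$ to $\mathbb R^{N-1}$. By the Borsuk--Ulam theorem such a map has a zero. Fix $P\in\Sigma$ with $\Lambda_P=0$.

Now $f/Z$ is holomorphic on $D_2$, so Proposition~\ref{P2} applies and gives $\tau(P)=1$. Hence the real polynomial $B_0$ of Lemma~\ref{L4} divides $B_P$. The functions
\[
b=B_0,\qquad a_1=\frac g{B_0},\qquad a_0=\frac f{B_0^2}=\frac fZ\,Z_0\left(\frac{B_P}{B_0}\right)^2
\]
are real-analytic on $S$. By (\ref{p2}) and Lemma~\ref{L4}, they satisfy on $S$
\[
|b|\le e^{O(\kappa N)},\qquad |a_1|\ge e^{-O(\kappa N)},\qquad |a_0|\le\beta^Ne^{O(\kappa N)} .
\]
Since $\kappa\to0$ and $\beta\to0$, Lemma~\ref{L5} applies at every $u\in S$. Its zero $t(u)$ is real by uniqueness, and analytic in $u$ by the implicit function theorem. Therefore
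\[
R(y)=u+B_0(u)\,t(u),\qquad u=J(y),
\]
is a real algebraic formula of bidegree $(m,n)$. It is continuous on $I$ and analytic in the interior, and $\max_I|R-J|\le\beta^Ne^{O(\kappa N)}$. \QED

\section{Explicit formulae and an example}

\subsection{A formula algebraic in the argument and in the modulus}

The preceding construction is an existence proof. For the Legendre form, linear algebra alone gives nearly the same accuracy.

The Taylor coefficients of $\sn(u,q)$ belong to $\mathbb Q[q^2]$. The condition
\begin{equation}\label{HP}
P(u,\sn(u,q))=O(u^{N-1})\qquad(u\to0)
\end{equation}
is a system of $N-1$ homogeneous linear equations over this ring for the $N$ coefficients of $P\in V_{m,n}$. Take a nonzero solution, divide it by the greatest common divisor of its entries, and clear denominators. The result is a polynomial $P_{m,n}\in\mathbb Z[w,y,q^2]$ that does not vanish identically for any value of $q$.

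For example, one can take $P_{2,1}=(6+(1+q^2)w^2)y-6w$, which has the root
\[
w=\frac{2y}{1+\sqrt{1-\frac23(1+q^2)y^2}} .
\]

\begin{theorem}\label{T2}
Fix $0<q<1$. For all $m\ge m_0(q)$ and $n\ge1$ there is a subset of $[-1,1]$ of length at most $4e/m^2$, outside which the equation $P_{m,n}(w,y,q^2)=0$ has a real root $w$ with
\begin{equation}
|w-F(y,q)|\le\left[\,|F(y,q)|\sqrt{\frac{\pi e}{4KK'm}}\left(1+C(q)\frac{\log^4m}{m^{1/4}}\right)\right]^{N-1}.
\end{equation}
\end{theorem}

\Proof Normalize $P_{m,n}$ at the given $q$ to have norm one. Proposition~\ref{P2} with $Z=u^{N-1}$ gives
\[
|f(u)|\le|u|^{N-1}(\sqrt e/\rho)^Ne^{O(N\varepsilon)}\qquad(u\in S),
\]
and shows that Lemma~\ref{L4} applies.

By Cartan's lemma \cite{Levin}, a monic polynomial of degree $\nu$ has modulus at least $t^\nu$ outside discs whose radii add up to at most $2et$. Apply this to $B_0$ with $t=m^{-2}$. Then $|g|\ge e^{-O(\kappa N\log m)}$ on $S$, outside a set of length at most $4e/m^2$. The function $\sn$ is $1$-Lipschitz on $S$, so the image of this set is no longer. At the remaining points use Lemma~\ref{L5} with $b=1$. \QED

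Since $|F|\le K$, the bracket is asymptotically at most twice the optimal base in Theorem~\ref{T1}. For general $G$, one may replace (\ref{HP}) by the vanishing of $f$ at the $N-1$ Chebyshev nodes of $S$. The same proof then gives the optimal base itself, outside a set of length $O(m^{-2})$.

\subsection{An example with the luminosity distance}

In (\ref{cosm}) let $\Omega_K=\Omega_R=0$ and $\Omega_M,\Omega_\Lambda>0$, and take $I=[0,1]$. The substitution $v=-\Omega_\Lambda x^3/\Omega_M$ and the complex beta integral give
\[
A=\frac1{3\,\Omega_M^{2/3}\Omega_\Lambda^{1/3}}\iint_{\mathbb C}\frac{d\sigma(v)}{|v|^{5/3}|1-v|}
=\frac{\Gamma(1/6)^2\,\Gamma(1/3)^2}{4\sqrt3\,\pi\,\Omega_M^{2/3}\Omega_\Lambda^{1/3}} .
\]
The length $L$ is the comoving distance to the particle horizon, in units of the Hubble length. With these values, (\ref{main}) gives the best accuracy of an algebraic formula for the distance integral over all redshifts at once.

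\section{Conclusion}

Two tasks have been completed. 1. The least error of an algebraic formula for an elliptic integral of the first kind has been determined, for the Legendre form and for general cubics and quartics. Each coefficient of the defining equation contributes asymptotically the factor $\frac L4\sqrt{\pi e/(Am)}$, whatever the degree in $y$. One real branch achieves this on the whole interval. 2. In place of the exact algebraic expression sought in \cite{Dim}, which cannot exist, explicit formulae algebraic in $y$ and $q$ have been given, with errors of the optimal leading order outside a small set.

The estimates are asymptotic in $m$, and no uniformity is claimed as two roots of $G$ merge. They measure a formula by its degrees rather than by the number of operations needed to evaluate it. Integrals of the second and third kinds are not covered, because the proof uses the fact that the inverse function is elliptic.

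\end{document}
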